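\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\K}{\mathbf K}
\newcommand{\intK}{\operatorname{int}\mathbf K}
\newcommand{\frn}{\mathfrak n}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\fL}{f_{\rm L}}
\newcommand{\fR}{f_{\rm R}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\step}[2]{\par\smallskip\noindent\textsc{Step #1.} \emph{#2}}
\newcommand{\case}[1]{\par\smallskip\noindent\textsc{Case #1.}}

\begin{document}

\title[Ornstein--Zernike theory without renormalization]
{Ornstein--Zernike theory for finite range Ising models
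without renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{82B20, 60K35, 60K05}
\keywords{Ising model, Ornstein--Zernike asymptotics, mass gap, renewal equation}

\begin{abstract}
We give a short proof of the theorem of Campanino, Ioffe and Velenik: at every
$\beta<\beta_c$ the two-point function of a finite range Ising ferromagnet on
$\Z^d$ has Ornstein--Zernike asymptotics, uniformly in the direction and with a
positive analytic prefactor. Analyticity and strict convexity of the inverse
correlation length are recovered as well. The only inputs from statistical
mechanics are Griffiths' inequalities and the exponential decay of the
two-point function. The mass gap is obtained by comparing the tilted
susceptibility with its half-space counterpart. This replaces the
coarse-graining, the cone points and the path surgery of the earlier proofs.
\end{abstract}

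\maketitle
\tableofcontents

\section{Introduction}

Ornstein and Zernike \cite{OZ} obtained their formula for pair correlations from
a renewal equation whose kernel was assumed to decay faster than the
correlations themselves. A proof has to construct such a kernel and to establish
its faster decay, known as the mass gap. The second task is the hard one.

For finite range Ising models above the critical temperature the formula was
proved by Campanino, Ioffe and Velenik \cite{CIV}. Here we reprove their result
by an elementary argument which works at the lattice scale throughout. We first
recall the model and the statements, then compare with earlier proofs and
explain the idea.

\subsection{The model}
Let $d\ge2$ and let $J:\Z^d\to[0,\infty)$ be even and finitely supported. We
assume that $\cN=\{v\ne0:J(v)>0\}$ generates the group $\Z^d$. (This is implicit
in \cite{CIV}: correlations vanish off the subgroup generated by $\cN$.) Let
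$\cE$ be the set of edges $\{x,y\}$ with $y-x\in\cN$. Fix $\beta>0$, which will
be dropped from the notation, and set $\tau_{xy}=\tanh(\beta J(y-x))$.

For finite $B\subset\cE$, let $\langle\cdot\rangle_B$ be the expectation for
spins $\sigma_x=\pm1$ whose density with respect to independent fair signs is
proportional to
\[
\exp\Bigl\{\beta\sum_{\{x,y\}\in B}J(y-x)\sigma_x\sigma_y\Bigr\},
\qquad\text{that is, to}\qquad
\prod_{\{x,y\}\in B}(1+\tau_{xy}\sigma_x\sigma_y).
\]
Write $g_B(x,y)=\langle\sigma_x\sigma_y\rangle_B$. By Griffiths' inequalities
(see \cite[Chapter 3]{FV}),
\begin{equation}\label{griffiths}
0\le g_{B'}(x,y)\le g_B(x,y)\le1\qquad\text{if }B'\subset B .
\end{equation}
For infinite $B$ we define $g_B$ as the increasing limit over finite subsets, so
that \eqref{griffiths} persists. The two-point function is
$g(x)=\langle\sigma_0\sigma_x\rangle_\beta=g_\cE(0,x)$.

Griffiths' inequalities also give $g(x+y)\ge g(x)g(y)>0$. By subadditivity the
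inverse correlation length
\[
\xi(x)=-\lim_{k\to\infty}\tfrac1k\log g([kx]),\qquad x\in\R^d,
\]
exists ($[\cdot]$ is the componentwise integer part), is a seminorm, and
satisfies
\begin{equation}\label{apriori}
g(x)\le\e^{-\xi(x)},\qquad x\in\Z^d .
\end{equation}
Let $\beta_c$ be the supremum of the $\beta$ at which the Gibbs state is unique.
As in \cite{CIV}, the starting point is the sharpness theorem of Aizenman,
Barsky and Fern\'andez \cite{ABF}; see also \cite{DT}.

\begin{thm}\label{thm_abf}
If $\beta<\beta_c$, then $g$ decays exponentially; that is, $\xi$ is a norm.
\end{thm}

From now on $\beta<\beta_c$. The norm $\xi$ is the support function of the
symmetric convex body
\[
\K=\{t\in\R^d:(t,x)\le\xi(x)\ \text{for all }x\in\R^d\}.
\]
For $f:\Z^d\to[0,\infty)$ we write
$\widehat f(\lambda)=\sum_xf(x)\e^{(\lambda,x)}$. Then
\begin{equation}\label{domain}
\intK\subset\{\lambda\in\R^d:\widehat g(\lambda)<\infty\}\subset\K .
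\end{equation}
The first inclusion follows from \eqref{apriori}. For the second, if
$\lambda\notin\K$ then $(\lambda,x)>\xi(x)$ for some $x\in\Z^d$, and the terms
$g(kx)\e^{k(\lambda,x)}$ are unbounded.

\subsection{The results}
We prove both main theorems of \cite{CIV}.

\begin{bigthm}\label{thm_A}
Let $\beta<\beta_c$. There is a strictly positive real-analytic function $\Phi$
on $\bbS^{d-1}$ such that, uniformly as $|x|\to\infty$ in $\Z^d$,
\begin{equation}\label{oz}
\langle\sigma_0\sigma_x\rangle_\beta
=\frac{\Phi(x/|x|)}{|x|^{(d-1)/2}}\,\e^{-\xi(x)}\,(1+o(1)).
\end{equation}
\end{bigthm}

\begin{bigthm}\label{thm_B}
Let $\beta<\beta_c$. The body $\K$ is strictly convex, and $\partial\K$ is a
real-analytic hypersurface whose Gaussian curvature is bounded below by a
positive constant.
\end{bigthm}

Apart from exact solutions, the first results of this kind were perturbative
\cite{AK,PL}. The whole subcritical regime was reached for self-avoiding walks
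in \cite{CC,Io}, for percolation in \cite{CCC,CI}, for Ising models in
\cite{CIV} and for random-cluster models in \cite{CIV2}.

The proof in \cite{CIV} has two halves. The first gives the mass gap: paths are
coarse-grained into skeletons, an energy--entropy estimate shows that most
skeleton vertices are cone points, and local surgery produces break points of
the microscopic path. The second half treats the resulting dependent pieces by
the spectral theory of a Ruelle operator on a countable alphabet. Ott and
Velenik \cite{OV}, using ideas from \cite{CFF}, showed how to replace the second
half by an exact renewal structure. The simplest proof for the Ising model that
we know of, and the closest to ours, is that of Aoun, Ott and Velenik
\cite{AOV}, which also covers infinite range interactions. It derives the
renewal structure from the monotonicity of path weights, but still goes through
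skeletons, cones and surgery. D'Alimonte and Manolescu \cite{DM} avoid skeletons
for the planar random-cluster model. They explore the cluster slice by slice,
using crossing estimates and killed Markov renewal processes, obtain bounds up
to constants uniformly near criticality, and indicate that their strategy should
extend to all dimensions.

The present proof replaces the whole of the first half by one application of
Jensen's inequality (Lemma~\ref{lem_half}) and the counting argument of
Subsection~\ref{sub_gap}. To our knowledge this route to the mass gap is new. It
needs no auxiliary scale, no cones and no modification of paths. In exchange, it
does not give the cone confinement of typical paths, which is useful in other
problems but is not part of Theorems~\ref{thm_A} and~\ref{thm_B}.

Several ingredients are borrowed, although we prove all that we use. The
random-line representation and its monotonicity come from \cite{Ai,PV}, and
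Lemma~\ref{lem_decoupling} is a weak form of the decoupling estimate of
\cite{CIV}. The marks of Subsection~\ref{sub_words} are a way of writing the
factorization of \cite{OV} and \cite[Section 7]{AOV}. Cutting a path at its
lowest point goes back to Hammersley and Welsh \cite{HW}, and tilted
susceptibilities of half-space walks appear in \cite{Hu}. The backtracks of
irreducible bridges were already exploited in \cite{CC}. Successive attempts at
record heights are the device by which Sznitman and Zerner \cite{SZ} construct
regeneration times for walks in random environment. The passage from the mass
gap to the two theorems follows the usual lines \cite{Io,CI}.

\subsection{Probabilistic picture behind the mass gap}
This subsection is motivation only. Fix $t\in\partial\K$, call $(t,x)$ the
height of $x$, and write $g(x)\e^{(t,x)}$ as a sum over paths from $0$ to $x$.
Think of such a path as a walk drifting upwards. At a record height it attempts
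to start afresh, never going below that height and never feeling its past. If
the attempt fails, the walk waits for a new record and tries again. An
irreducible path is thus a string of failures.

A single failure is short, since coming back from far away, or feeling the past
from far away, is exponentially costly. It remains to see that there are few
failures. Tilt by $st$ with $s<1$. All continuations of a given past weigh
together at most $\widehat g(st)$, while those which succeed at once weigh at
least $c\,\widehat g(st)$. Sorting continuations by the failures which precede
the first success gives
\[
(\text{total weight of all strings of failures})\times c\,\widehat g(st)
\le\widehat g(st).
\]
The unknown quantity $\widehat g(st)$ cancels, and we may let $s\uparrow1$.

\subsection{Organization of the paper}
Section~\ref{sec_renewal} contains the renewal equation and the mass gap.
Theorems~\ref{thm_B} and~\ref{thm_A} are deduced in Section~\ref{sec_oz}. The
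latter uses a classical local limit computation for independent steps, which is
carried out in Section~\ref{sec_local}.

\section{Renewal structure}\label{sec_renewal}

We write $g$ as a sum over paths and show that paths confined to a half-space
carry a positive fraction of the tilted weight. Attaching a mark to each step
then leads to the renewal equation \eqref{renewal}. The main result of the
section is the mass gap, Theorem~\ref{thm_gap}. The constants
$c,C\in(0,\infty)$ depend only on $d$, $J$, $\beta$, and may change from line to
line.

\subsection{The random-line representation}
Fix a total order $\preceq$ on $\cN$. For a step from $x$ to $y\in x+\cN$ and
for $B\subset\cE$, put
\[
\Delta(x,y)=\bigl\{\{x,x+v\}:v\in\cN,\ v\preceq y-x\bigr\},
\]
\begin{equation}\label{w}
w_B(x,y)=\mathbf 1_{\{x,y\}\in B}\;\tau_{xy}
\prod_{y':\,\{x,y'\}\in B\cap\Delta(x,y)}
\frac1{1+\tau_{xy'}\,g_{B\setminus\Delta(x,y')}(x,y')}\,.
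\end{equation}
Each factor of the product lies in $[\frac12,1]$, and $w_B\le1$. A \emph{path}
is a sequence $\gamma=(x_0,\dots,x_n)$, $n\ge0$, with steps in $\cN$. Set
\[
\Delta(\gamma)=\bigcup_{k=1}^n\Delta(x_{k-1},x_k),\qquad
q_B(\gamma)=\prod_{k=1}^nw_{B\setminus\Delta(x_0,\dots,x_{k-1})}(x_{k-1},x_k),
\]
and $q=q_\cE$. A path with $q_B(\gamma)>0$ uses only edges of $B$, each at most
once. For a concatenation,
\begin{equation}\label{chain}
q_B(\gamma\gamma')=q_B(\gamma)\,q_{B\setminus\Delta(\gamma)}(\gamma').
\end{equation}
Deleting from $B$ edges other than $\{x,y\}$ removes some factors of the product
in \eqref{w} and, by \eqref{griffiths}, increases the others. Hence
\begin{equation}\label{mono}
q_B(\gamma)\le q_{B\cap B'}(\gamma)\qquad
\text{if all edges of $\gamma$ belong to $B'$.}
\end{equation}
This includes the case of a single step, where $q_B=w_B$.

We write $\gamma:x\mapsto y$ if $\gamma$ starts at $x$ and ends at its
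\emph{first} visit to $y$.

\begin{lem}\label{lem_lines}
For all $B\subset\cE$ and $x,z\in\Z^d$,
\begin{align}
g_B(x,z)&=\sum_{\gamma:x\mapsto z}q_B(\gamma),\label{lines}\\
\sum_{\text{all $\gamma$ from $x$ to $z$}}q_B(\gamma)
&\le C\e^{-\xi(z-x)}.\label{allpaths}
\end{align}
\end{lem}

\begin{proof}
Let $z\ne x$. Isolating the factor of an edge $e=\{x,y\}\in B$ in the Gibbs
weight gives
\[
g_B(x,z)=\frac{g_{B\setminus\{e\}}(x,z)+\tau_{xy}\,g_{B\setminus\{e\}}(y,z)}
{1+\tau_{xy}\,g_{B\setminus\{e\}}(x,y)}
\]
for finite $B$, and in the limit for all $B$. Remove in this way the edges of
$B$ at $x$, in increasing order. Once $x$ is isolated, its correlation with $z$
is zero. Therefore
\[
g_B(x,z)=\sum_{y\in x+\cN}w_B(x,y)\,g_{B\setminus\Delta(x,y)}(y,z).
\]
Take a finite set $\Lambda\ni x,z$ and iterate this identity until the path hits
$z$ or leaves $\Lambda$. No edge is repeated, so the iteration terminates, and
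\[
0\le g_B(x,z)-\sum_{\gamma:x\mapsto z,\ \gamma\subset\Lambda}q_B(\gamma)
\le\sum_{y\notin\Lambda}\ \sum_{\gamma:x\mapsto y}q_B(\gamma).
\]
The left inequality gives ``$\ge$'' in \eqref{lines} for all pairs of points.
The right-hand side is then at most $\sum_{y\notin\Lambda}g(y-x)$, which tends
to $0$ as $\Lambda\uparrow\Z^d$. This proves \eqref{lines}, the case $z=x$ being
trivial.

For \eqref{allpaths}, cut the path at each visit to $z$ and use \eqref{chain}.
The first part contributes at most $g(z-x)\le\e^{-\xi(z-x)}$. It is followed by
at most $|\cN|$ excursions. Each consists of a step to some $y\in z+\cN$ and a
path $y\mapsto z$, and so contributes a factor at most $|\cN|$ by \eqref{lines}.
\end{proof}

Cutting at the first visit to $y$ and using \eqref{chain}, \eqref{lines} and
\eqref{griffiths}, we also get
\begin{equation}\label{BK}
\sum_{\gamma:x\mapsto z,\ \gamma\ni y}q_B(\gamma)\le g(y-x)\,g(z-y).
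\end{equation}

\subsection{Half-space estimates}
For the rest of the section fix $t\in\partial\K$, and call $h(x)=(t,x)$ the
\emph{height} of $x$. Since $|h|\le\xi$, a step changes the height by at most
$\rho=\max_{v\in\cN}\xi(v)$. Let $H$ be the set of edges whose endpoints both
have height $\ge0$.

\begin{lem}\label{lem_decoupling}
For all $B\subset\cE$ and $\{x,y\}\in H$,
\[
w_B(x,y)\ge\exp\bigl\{-C\e^{-h(x)/2}\bigr\}\,w_{B\cap H}(x,y).
\]
\end{lem}

\begin{proof}
If $h(x)<\rho$, use $w_B(x,y)\ge2^{-|\cN|}w_{B\cap H}(x,y)$. Otherwise all edges
at $x$ lie in $H$, and the products \eqref{w} for $B$ and $B\cap H$ run over the
same $y'$. A path $x\mapsto y'$ either has all its edges in $H$ or visits a
point $z$ with $h(z)<0$, in which case $\xi(z-x)\ge h(x)$. By \eqref{lines},
\eqref{mono} and \eqref{BK}, for any $B'\subset\cE$,
\[
g_{B'}(x,y')-g_{B'\cap H}(x,y')\le\sum_{z:\,h(z)<0}g(z-x)
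\le\e^{-h(x)/2}\sum_z\e^{-\xi(z-x)/2}=C\e^{-h(x)/2}.
\]
Apply this to each factor, using $(1+\tau b)/(1+\tau a)\ge\e^{-(a-b)}$ for
$a\ge b\ge0$ and $0\le\tau\le1$.
\end{proof}

For $0\le s<1$ define
\[
\chi(s)=\widehat g(st),\qquad
\chi_+(s)=\sum_x\e^{sh(x)}
\sum_{\substack{\gamma:0\mapsto x\\ \text{all edges in }H}}q(\gamma).
\]
Both are finite by \eqref{domain}.

\begin{lem}\label{lem_half}
There is $c>0$ such that $\chi_+(s)\ge c\,\chi(s)$ for all $0\le s<1$.
\end{lem}

\begin{proof}
Let $\chi_H(s)=\sum_x\e^{sh(x)}g_H(0,x)$. Cut a path $0\mapsto x$ at the first
of its lowest vertices, say $y$. Then $h(y)\le0$, and the second part has all
its edges in $y+H$. Given the first part, the second parts weigh together at
most $g_H(0,x-y)$, by \eqref{chain}, \eqref{mono}, \eqref{lines} and
\eqref{griffiths}. Hence
\begin{equation}\label{lowest}
\chi(s)\le\sum_{y:\,h(y)\le0}g(y)\e^{sh(y)}\chi_H(s)\le\chi(0)\,\chi_H(s).
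\end{equation}
Let $\mathbb P$ be the probability measure which gives mass
$\e^{sh(x)}q_H(\gamma)/\chi_H(s)$ to each path $\gamma:0\mapsto x$, $x\in\Z^d$.
By \eqref{BK} and \eqref{lowest}, for $h(y)\ge0$,
\[
\mathbb P(y\in\gamma)\le g(y)\e^{sh(y)}\frac{\chi(s)}{\chi_H(s)}
\le\chi(0)\,g(y)\e^{h(y)}.
\]
Thus $X=\sum_{y\in\gamma}\e^{-h(y)/2}$ satisfies
$\mathbb EX\le\chi(0)\chi(\frac12)$. A path of positive weight leaves each
vertex at most $|\cN|$ times, so Lemma~\ref{lem_decoupling} gives
$q(\gamma)\ge\e^{-CX}q_H(\gamma)$. By Jensen's inequality,
\[
\frac{\chi_+(s)}{\chi_H(s)}\ge\mathbb E\,\e^{-CX}\ge\e^{-C\chi(0)\chi(1/2)}.
\]
Together with \eqref{lowest} this proves the lemma.
\end{proof}

\subsection{Space of irreducible words}\label{sub_words}
A \emph{word} of length $|\omega|=n\ge0$ is a sequence
$\omega=((v_1,u_1),\dots,(v_n,u_n))$ of steps $v_k\in\cN$ with marks
$u_k\in(0,1]$. Its \emph{trajectory} is the path $(x_0,\dots,x_n)$ given by
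$x_k=v_1+\dots+v_k$, and its displacement is $V(\omega)=x_n$. We write
$\omega[j,k]$ for the word made of the letters $j+1,\dots,k$. The measure
${\rm d}\omega$ is counting measure on the sequences of steps times Lebesgue
measure on the marks, so it factorizes under concatenation.

A time $k$ is a \emph{record} of $\omega$ if $h(x_k)>h(x_j)$ for all $j<k$. We
say that $\omega$ is
\begin{itemize}
\item \emph{admissible} if
$u_k\le w_{\cE\setminus\Delta(x_0,\dots,x_{k-1})}(x_{k-1},x_k)$ for
$k=1,\dots,n$;
\item \emph{forward} if it is admissible and $h(x_k)\ge0$ for all $k$;
\item a \emph{ladder} if it is admissible and $n$ is a record;
\item \emph{fresh} if $x_n\notin\{x_0,\dots,x_{n-1}\}$.
\end{itemize}
The first two properties pass to prefixes. A suffix of an admissible word need
not be admissible; this is how the memory of the weights shows up.

Let $\alpha$ be admissible with trajectory $\gamma_\alpha$, and let $B(\alpha)$
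be the translate of $\cE\setminus\Delta(\gamma_\alpha)$ by $-V(\alpha)$. The
concatenation $\alpha\eta$ is admissible exactly when $\eta$ satisfies the
admissibility condition with $B(\alpha)$ in place of $\cE$. So, for every path
$\gamma$ starting at $0$,
\begin{equation}\label{continuation}
\{\eta\text{ with trajectory }\gamma:\ \alpha\eta\text{ is admissible}\}
\quad\text{has measure }q_{B(\alpha)}(\gamma).
\end{equation}
If $\alpha$ is a ladder, then each edge of $\Delta(\gamma_\alpha)$ has an
endpoint strictly lower than $V(\alpha)$, and hence $H\subset B(\alpha)$. By
\eqref{mono}, applied to each step,
\begin{equation}\label{glue}
\alpha\text{ is a ladder and }\eta\text{ is forward}
\quad\Longrightarrow\quad\alpha\eta\text{ is admissible.}
\end{equation}
In this situation $\alpha\eta$ is fresh if and only if $\eta$ is, and
$\alpha\eta$ is forward if and only if $\alpha$ is.

\medskip\noindent
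\textbf{Definition.} A \emph{break time} of an admissible word $\omega$ of
length $n$ is a record $k$, $0<k<n$, such that $\omega[k,n]$ is forward. An
admissible word without break times is \emph{irreducible}.
\medskip

We define four functions on $\Z^d$. Each is the measure of the set of
irreducible words with displacement $x$ which are, respectively,
\[
\begin{array}{llll}
f_0(x):&\text{fresh};\qquad&f(x):&\text{non-empty forward ladders};\\[2pt]
\fL(x):&\text{non-empty ladders};\qquad&\fR(x):&\text{non-empty, forward and fresh}.
\end{array}
\]
Note that $\fL,\fR\ge f$, and that $h>0$ on the support of $f$.

\begin{lem}\label{lem_renewal}
The support of $f$ generates $\Z^d$, and
\begin{equation}\label{renewal}
g=f_0+\sum_{m\ge0}\fL*f^{*m}*\fR .
\end{equation}
\end{lem}

\begin{proof}
Let $\alpha$ be a ladder of length $k\ge1$ and let $\eta$ be a non-empty forward
word. We claim that the break times of $\alpha\eta$ are $k$, the break times of
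$\alpha$, and the break times of $\eta$ shifted by $k$. For $j>k$ this holds
because $j$ is a record of $\alpha\eta$ if and only if $j-k$ is a record of
$\eta$. If $j<k$ and $\alpha[j,k]\eta$ is forward, then so is its prefix
$\alpha[j,k]$. Conversely, if $\alpha[j,k]$ is forward, then it is a ladder, and
$\alpha[j,k]\eta$ is forward by \eqref{glue}. The claim follows.

By induction, cutting at the break times is a measure preserving bijection
between admissible fresh words with $m+1$ break times and sequences formed by
one word counted by $\fL$, then $m$ words counted by $f$, then one word counted
by $\fR$. By \eqref{lines}, $g(x)$ is the measure of the admissible fresh words
with displacement $x$. This gives \eqref{renewal}.

In the same way, the forward ladders with displacement $x$ have measure
$\sum_mf^{*m}(x)$. Choose $v_0\in\cN$ with $h(v_0)>0$, and let $v\in\cN$ satisfy
$h(v)\ge0$. The paths $(0,v_0)$ and $(0,v,v+v_0)$ have positive weight, and with
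small enough marks they are forward ladders. So the group generated by the
support of $f$ contains $v_0$ and $v+v_0$. Since $\cN=-\cN$, it contains $\cN$.
\end{proof}

For $\epsilon\ge0$ set
$\phi_\epsilon(\omega)=\exp\{h(V(\omega))+\epsilon\,\xi(V(\omega))\}$, so that
$\phi_\epsilon(\alpha\eta)\le\phi_\epsilon(\alpha)\phi_\epsilon(\eta)$.

\begin{thm}[Mass gap]\label{thm_gap}
There exists $\epsilon>0$ such that
\[
\int_{\omega\text{ irreducible}}\phi_\epsilon(\omega)\dd\omega<\infty .
\]
In particular, the transforms of $f_0$, $\fL$, $f$ and $\fR$ are finite on the
neighbourhood $U=t+\epsilon\intK$ of $t$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm_gap}}\label{sub_gap}
Let $\alpha$ be a ladder. Suppose that $\alpha\eta$ is admissible but $\eta$ is
not forward, and let $\ell=\ell(\eta)\ge1$ be the least index such that
$\eta[0,\ell]$ is not forward. We call $\eta$ a \emph{failure after $\alpha$} if
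it has no record $k$ with $\ell\le k<|\eta|$. The failure is \emph{complete} if
$|\eta|$ is a record of $\eta$. In that case $\alpha\eta$ is again a ladder.

Looking for the first record at or after time $\ell$ shows the following.
\begin{itemize}
\item[\textbf{(F)}] Let $\alpha$ be a ladder and $\alpha\omega$ be admissible.
If $\omega$ is forward, none of its prefixes is a failure after $\alpha$.
Otherwise, either exactly one prefix of $\omega$ is a complete failure after
$\alpha$, or none is and $\omega$ is itself a failure after $\alpha$.
\end{itemize}

\step{1}{One failure has an exponential moment.} We show that for every ladder
$\alpha$,
\begin{equation}\label{onefailure}
\int_{\text{failures after }\alpha}\phi_{1/8}(\eta)\dd\eta\le C .
\end{equation}
Let $(x_k)$ be the trajectory of a failure $\eta$. Let $y$ be the first highest
point among $x_0,\dots,x_{\ell-1}$, and let $x=x_{\ell-1}$ and $z=V(\eta)$. We
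fix $x,y,z$ and choose $\eta$ in three stages.

The prefix $\eta[0,\ell-1]$ is admissible, passes through $y$ and ends at $x$.
By \eqref{chain} and \eqref{allpaths}, such words have total measure at most
$C\e^{-\xi(y)-\xi(x-y)}$.

Given the prefix, the next letter $(v,u)$ ranges over a set of measure at most
$C\e^{-h(x)/2}$. Indeed, for each $v\in\cN$ there are two possibilities.

\case{1} $h(x+v)<0$. Then $h(x)<\rho$, and the bound is trivial.

\case{2} $h(x+v)\ge0$. Then $\{x,x+v\}\in H$, and $\eta[0,\ell]$ is not
admissible although $\alpha\,\eta[0,\ell]$ is. With
$\Delta=\Delta(x_0,\dots,x_{\ell-1})$, this means that
\[
w_{\cE\setminus\Delta}(x,x+v)<u\le w_{B(\alpha)\setminus\Delta}(x,x+v)
\le w_{H\setminus\Delta}(x,x+v),
\]
where the last inequality uses \eqref{mono} and $H\subset B(\alpha)$. By
Lemma~\ref{lem_decoupling}, $u$ lies in an interval of length at most
$C\e^{-h(x)/2}$.
\smallskip

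Given the first $\ell$ letters, the remainder of $\eta$ ranges over a set of
measure at most $C\e^{-\xi(z-x)}$, by \eqref{continuation}, \eqref{allpaths} and
$\xi(v)\le\rho$. Altogether, the failures with given $x,y,z$ have measure at
most $C\e^{-L-h(x)/2}$, where
\[
L=\xi(y)+\xi(x-y)+\xi(z-x)\ge\xi(z).
\]
Since there is no record in $[\ell,|\eta|)$, we have $h(z)\le h(y)+\rho$.
Consequently
\[
h(z)-\tfrac12h(x)
\le\tfrac12h(y)+\tfrac14h(x-y)+\tfrac34h(z-x)+\tfrac14\rho
\le\tfrac34L+\tfrac14\rho .
\]
The integral in \eqref{onefailure} is therefore at most
$C\sum_{x,y,z}\e^{-L/8}=C\bigl(\sum_x\e^{-\xi(x)/8}\bigr)^3<\infty$.

\step{2}{Strings of failures have bounded weight.} For non-negative functions
$\psi$ on ladders, define
\[
M_\epsilon\psi(\alpha)=\int_{\text{complete failures after }\alpha}
\phi_\epsilon(\eta)\,\psi(\alpha\eta)\dd\eta,
\qquad W=\sum_{m\ge0}M_0^m\mathbf 1 .
\]
We claim that $W\le C$. By definition, $W(\alpha)$ is the integral of
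$\e^{h(V(\eta_1\cdots\eta_m))}$ over all strings $(\eta_1,\dots,\eta_m)$,
$m\ge0$, in which each $\eta_i$ is a complete failure after
$\alpha\eta_1\cdots\eta_{i-1}$. For $0\le s<1$, let $W_s(\alpha)$ be the same
integral with $sh$ in place of $h$ in the exponent.

Append to such a string an arbitrary fresh forward word $\zeta$, and put
$\omega=\eta_1\cdots\eta_m\zeta$. By \eqref{glue}, $\alpha\omega$ is admissible.
The word $\omega$ is fresh, because $\zeta$ starts at a record and never goes
below it. By \textbf{(F)}, $\omega$ determines successively
$\eta_1,\eta_2,\dots$, and so also $m$ and $\zeta$. The integral of
$\e^{sh(V(\zeta))}$ over fresh forward words is $\chi_+(s)$. Hence, by
\eqref{continuation}, \eqref{lines} and \eqref{griffiths},
\[
W_s(\alpha)\,\chi_+(s)\le\sum_x\e^{sh(x)}g_{B(\alpha)}(0,x)\le\chi(s)<\infty .
\]
Lemma~\ref{lem_half} gives $W_s(\alpha)\le1/c$, and the claim follows by
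monotone convergence as $s\uparrow1$.

\step{3}{Strings of failures have an exponential moment.} We have $1\le W\le C$
and $M_0W=W-1$. For $0<\epsilon\le\frac18$, convexity in $\epsilon$ gives
$\phi_\epsilon\le\phi_0+8\epsilon\,\phi_{1/8}$. By \eqref{onefailure},
\[
M_\epsilon W\le W-1+C\epsilon\le W-\tfrac12
\]
once $\epsilon$ is fixed small enough. Apply $M_\epsilon^m$ to
$\frac12\le W-M_\epsilon W$ and sum over $m$. The sum telescopes, and
\begin{equation}\label{strings}
\sum_{m\ge0}M_\epsilon^m\mathbf 1\le2W\le C .
\end{equation}

\step{4}{An irreducible word is a string of failures.} Let $\omega$ be
irreducible. Let $\alpha$ be its prefix ending at the first record $k\ge1$, or
$\alpha=\omega$ if there is no such record. In both cases
$h(V(\alpha))\le\rho$. By \eqref{allpaths}, the integral of $\phi_\epsilon$ over
all possible $\alpha$ is at most $C\sum_x\e^{-7\xi(x)/8}<\infty$.

Suppose that $\alpha\ne\omega$. Then $\alpha$ is a ladder, and the rest of
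$\omega$ is not forward, since $k$ is not a break time. By \textbf{(F)}, this
rest is a failure after $\alpha$ or has a complete failure as a proper prefix.
In the second case we arrive at a later record of $\omega$ and repeat the
argument. Thus $\omega=\alpha\eta_1\cdots\eta_m\eta$, where
$(\eta_1,\dots,\eta_m)$ is a string as in Step~2 and $\eta$ is a failure after
$\alpha\eta_1\cdots\eta_m$. Bound $\phi_\epsilon(\omega)$ by the product over
these factors. Integrate over $\eta$ using \eqref{onefailure}, then over the
string using \eqref{strings}, and finally over $\alpha$. The result is
finite.\qed

\section{Ornstein--Zernike formula}\label{sec_oz}

The Ising model now enters only through \eqref{domain},
Lemma~\ref{lem_renewal} and Theorem~\ref{thm_gap}. We identify $\partial\K$
locally as a level set of $\widehat f$, and then read \eqref{oz} off the renewal
equation.

\subsection{The geometry of $\partial\K$}
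Fix $t\in\partial\K$, and let $f_0,\fL,f,\fR$ and $U$ be the associated objects.
Put $a=\fL*\fR$. On $U$ the functions $\widehat f_0$, $\widehat a$ and
$\widehat f$ are finite, hence analytic, and $\widehat a>0$. By \eqref{renewal},
\[
\widehat g=\widehat f_0+\widehat a\sum_{m\ge0}\widehat f^{\,m}.
\]
So the part of $U$ where $\widehat g<\infty$ is the open set
$\{\widehat f<1\}$. By \eqref{domain}, this set equals $U\cap\intK$. The
gradient of $\widehat f$ does not vanish on $U$, because
\[
(\nabla\widehat f(\lambda),t)=\sum_xh(x)f(x)\e^{(\lambda,x)}>0 .
\]
Therefore
\begin{equation}\label{level}
U\cap\partial\K=\{\lambda\in U:\widehat f(\lambda)=1\},
\end{equation}
and this is an analytic hypersurface with outer normal
$\nabla\widehat f/|\nabla\widehat f|$. Its second fundamental form is the
restriction of $\Hess\widehat f/|\nabla\widehat f|$ to the tangent space. It is
positive definite, since the support of $f$ spans $\R^d$ and
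\[
(\Hess\widehat f(\lambda)\,\theta,\theta)
=\sum_x(\theta,x)^2f(x)\e^{(\lambda,x)}.
\]
As $t$ was arbitrary, the Gaussian curvature is continuous and positive on the
compact set $\partial\K$, and $\partial\K$ contains no segment. This proves
Theorem~\ref{thm_B}.\qed

\smallskip
The Gauss map $\partial\K\to\bbS^{d-1}$ is thus an analytic bijection with
invertible differential. Its inverse $\frn\mapsto\lambda(\frn)$ is analytic.
Since $\xi$ is the support function of $\K$,
\begin{equation}\label{dual}
\xi(x)=(\lambda(x/|x|),x),\qquad x\ne0 .
\end{equation}
In particular, $\xi$ is analytic away from the origin.

\subsection{Proof of the OZ formula}
Keep the above notation, and let $T\subset U\cap\partial\K$ be a compact
neighbourhood of $t$ in $\partial\K$. Consider those $x\in\Z^d\setminus\{0\}$
for which $\lambda=\lambda(x/|x|)$ belongs to $T$. By \eqref{renewal} and
\eqref{dual},
\[
\e^{\xi(x)}g(x)=\e^{(\lambda,x)}f_0(x)
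+\e^{(\lambda,x)}\sum_{m\ge0}a*f^{*m}(x).
\]
For small $\delta>0$ the first term is at most
$\e^{-\delta|x|}\widehat f_0(\lambda+\delta x/|x|)=O(\e^{-\delta|x|})$,
uniformly in $\lambda\in T$. Theorem~\ref{thm_local} below applies to the second
term, by \eqref{level} and Lemma~\ref{lem_renewal}. In its notation,
$\mu_\lambda=\frac12\nabla\widehat f(\lambda)$ points in the direction of $x$,
so $x=N\mu_\lambda$ with $N=|x|/|\mu_\lambda|$. We obtain \eqref{oz}, uniformly
in these $x$, with
\[
\Phi(\frn)=\frac{\widehat a(\lambda)\,|\mu_\lambda|^{(d-1)/2}}
{2\sqrt{(2\pi)^{d-1}\,(\Sigma_\lambda^{-1}\mu_\lambda,\mu_\lambda)\,
\det\Sigma_\lambda}}\,,\qquad\lambda=\lambda(\frn).
\]
This function is positive and analytic.

The interiors of finitely many sets $T$ cover $\partial\K$. Where two of them
overlap, the two expressions for $\Phi$ agree: both are continuous, and in each
rational direction both equal the limit of $|x|^{(d-1)/2}\e^{\xi(x)}g(x)$.
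Theorem~\ref{thm_A} follows.\qed

\section{Local limit theorem}\label{sec_local}

This section is independent of the preceding ones. The asymptotics of the Green
function of a random walk along its drift is classical \cite{Do,NS}. We include
a proof in order to have the required uniformity.

\subsection{The setup and the result}
Let $a,f:\Z^d\to[0,\infty)$ have finite transforms on an open set
$U\subset\R^d$, and suppose that the support of $f$ generates $\Z^d$. Let
$T\subset U$ be a compact set on which $\widehat f=1$ and
$\nabla\widehat f\ne0$. To avoid periodicity we pass to the lazy kernel
$p=\frac12(\delta_0+f)$, and set
\[
\mu_\lambda=\nabla\log\widehat p(\lambda),\qquad
\Sigma_\lambda=\Hess\log\widehat p(\lambda).
\]
These are the mean and the covariance of the law
$p_\lambda(y)=p(y)\e^{(\lambda,y)}/\widehat p(\lambda)$. Its support contains
$0$ and spans $\R^d$, so $\Sigma_\lambda$ is positive definite.

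\begin{thm}\label{thm_local}
As the real number $N$ tends to infinity, uniformly in $\lambda\in T$ such that
$x=N\mu_\lambda\in\Z^d$,
\[
\e^{(\lambda,x)}\sum_{m\ge0}a*f^{*m}(x)=
\frac{\widehat a(\lambda)+o(1)}
{2\sqrt{(2\pi N)^{d-1}\,(\Sigma_\lambda^{-1}\mu_\lambda,\mu_\lambda)\,
\det\Sigma_\lambda}}\,.
\]
\end{thm}

\subsection{Proof of Theorem~\ref{thm_local}}
Constants now depend on $a$, $f$ and $T$. We write $\mu=\mu_\lambda$ and
$\Sigma=\Sigma_\lambda$. Since $\sum_n2^{-n}\binom nm=2$ for every $m$, we have
$\sum_mf^{*m}=\frac12\sum_np^{*n}$. The quantity to be estimated is thus
$\frac12\sum_{n\ge0}b_n$, where $b_n=\e^{(\lambda,x)}a*p^{*n}(x)$. By Fourier
inversion, for all small $\theta\in\R^d$,
\begin{equation}\label{fourier}
b_n=\frac{\e^{-(\theta,x)}}{(2\pi)^d}\int_{[-\pi,\pi]^d}
\widehat a(\lambda+\theta+ik)\,\widehat p(\lambda+\theta+ik)^n\,
\e^{-i(k,x)}\dd k .
\end{equation}

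\step{1}{Decay off the real axis.} Let $Y$ be a finite subset of the support of
$f$ which generates $\Z^d$. For $\lambda'$ in a compact neighbourhood of $T$ in
$U$ and $k\in[-\pi,\pi]^d$,
\begin{align*}
1-\frac{|\widehat p(\lambda'+ik)|^2}{\widehat p(\lambda')^2}
&=\sum_{y,y'}p_{\lambda'}(y)p_{\lambda'}(y')\bigl(1-\cos(k,y-y')\bigr)\\
&\ge c\sum_{y\in Y}\bigl(1-\cos(k,y)\bigr)\ge c|k|^2 .
\end{align*}
Here we kept only the terms with $y'=0$ and $y\in Y$. The last sum vanishes on
$[-\pi,\pi]^d$ only at $k=0$, where its Hessian is positive definite; this gives
the final inequality. Hence
\begin{equation}\label{offaxis}
|\widehat p(\lambda'+ik)|\le\widehat p(\lambda')\,\e^{-c|k|^2}.
\end{equation}

\step{2}{The tails.} Take $\theta=\pm\mu/\sqrt N$, with the sign opposite to
that of $n-N$. Then $\log\widehat p(\lambda+\theta)=(\theta,\mu)+O(1/N)$ and
$(\theta,x)=N(\theta,\mu)$. As $|\mu|$ is bounded below on $T$, for large $N$ we
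get
\[
n\log\widehat p(\lambda+\theta)-(\theta,x)
=(n-N)\log\widehat p(\lambda+\theta)+O(1)\le C-c\,\frac{|n-N|}{\sqrt N}\,.
\]
By \eqref{fourier} and \eqref{offaxis},
$b_n\le C(1+n)^{-d/2}\e^{-c|n-N|/\sqrt N}$. Treating $n\ge N/2$ and $n<N/2$
separately, we find for $R\ge1$
\begin{equation}\label{tails}
N^{(d-1)/2}\sum_{|n-N|>R\sqrt N}b_n
\le C\e^{-cR}+CN^{(d+1)/2}\e^{-c\sqrt N}.
\end{equation}

\step{3}{The main terms.} Fix $R$ and let $n=N+r\sqrt N$ with $|r|\le R$. In
\eqref{fourier} take $\theta=0$ and replace $k$ by $k/\sqrt N$. By Taylor's
formula the integrand becomes
\[
\widehat a(\lambda)\exp\bigl\{ir(k,\mu)-\tfrac12(\Sigma k,k)\bigr\}+o(1),
\]
uniformly in $\lambda\in T$, in $|r|\le R$ and in bounded $k$. By
\eqref{offaxis} it is dominated by $C\e^{-c|k|^2}$. Therefore, uniformly in
$\lambda$ and $r$,
\[
N^{d/2}b_n=\frac{\widehat a(\lambda)}{\sqrt{(2\pi)^d\det\Sigma}}\,
\exp\bigl\{-\tfrac12r^2(\Sigma^{-1}\mu,\mu)\bigr\}+o(1).
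\]
The values of $r$ are spaced by $N^{-1/2}$. So
$N^{(d-1)/2}\sum_{|n-N|\le R\sqrt N}b_n$ is a Riemann sum, and it differs by a
uniform $o(1)$ from the integral of this Gaussian over $[-R,R]$. Let
$N\to\infty$ and then $R\to\infty$. The theorem follows from \eqref{tails} and
\[
\int_\R\exp\bigl\{-\tfrac12r^2(\Sigma^{-1}\mu,\mu)\bigr\}\dd r
=\sqrt{2\pi/(\Sigma^{-1}\mu,\mu)}\,.
\]
\qed

\end{document}
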